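# A short proof that every rational is an ℓ-degree Turán density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang and Zhou proved that, for $k/2<\ell<k$, every rational number in $[0,1)$ is the $\ell$-degree Turán density of a finite family of $k$-graphs. We give a short, elementary proof in which a pigeonhole argument replaces their sampling and rigidity arguments. The same proof works for all $2\le \ell<k$, and so also proves their conjecture for the remaining range.

## 1. Introduction

Fix integers $k>\ell\ge1$ and put $r=k-\ell$. For a $k$-uniform hypergraph ($k$-graph) $H$, let $\delta_\ell(H)$ be the minimum, over all $\ell$-sets $T\subseteq V(H)$, of the number of edges containing $T$. For a family $\mathcal F$ of $k$-graphs, let $\mathrm{ex}_\ell(n,\mathcal F)$ be the largest value of $\delta_\ell(H)$ over $n$-vertex $k$-graphs $H$ with no subgraph in $\mathcal F$. The *$\ell$-degree Turán density* of $\mathcal F$ is
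$$\gamma^{(k)}_\ell(\mathcal F)=\lim_{n\to\infty}\mathrm{ex}_\ell(n,\mathcal F)\Big/\binom{n-\ell}{r}.$$

**Known results.** For $2\le\ell<k$ these densities are dense in $[0,1)$. This is due to Mubayi and Zhao [11] for $\ell=k-1$ and to Lo and Markström [8] in general. If infinite families are allowed, every number in $[0,1)$ occurs [5, 6, 7].

For finite families, Gao, Pikhurko, Rong and Sun [4] realized every rational in $[0,1)$ when $\ell=k-1\ge2$. Tang and Zhou [13, Theorem 1.1] extended this to $k/2<\ell<k$, and conjectured that it holds for all $2\le\ell<k$ [13, Conjecture 6.1]. We know of no other proof of their theorem and of no proof of their conjecture. See [14] for a recent account of the area.

**What is new.** We give a simpler proof of the Tang–Zhou theorem, which at the same time proves their conjecture.

> **Theorem.** Let $2\le\ell<k$ and let $\alpha\in[0,1)$ be rational. There is a finite family $\mathcal F$ of $k$-graphs such that
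> $$\mathrm{ex}_\ell(n,\mathcal F)=\alpha\,\frac{n^r}{r!}+O(n^{r-1}).$$
> In particular, $\gamma^{(k)}_\ell(\mathcal F)=\alpha$.

Implied constants depend only on $k,\ell,\alpha$. The other two theorems of [13], on single forbidden $k$-graphs and on non-principal pairs, are independent of this one and are not treated here.

**Comparison with the earlier proofs.** The proof in [13], like that in [4], shows that every sufficiently dense subgraph of a cyclically coloured construction uses a complete residue class of colours. In [13] this approach requires:

- a concentration-based lemma on the inheritance of minimum degree by random subsets (Lemma 2.3);
- a rigidity lemma for probability measures on a cyclic group, and a robust version of it (Lemmas 2.1 and 2.2);
- an error analysis, with a hierarchy of constants, that turns a dense subgraph into such a measure (Proposition 2.7).

We need none of these, because we never determine which colours are used. We grow a bounded vertex set layer by layer. By pigeonhole, some layer uses only colours that have already appeared $\ell$ times. This gives a contradiction whichever colours they are.

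We also replace the unequal colour classes of [13] by equal classes arranged in a grid, which removes the condition $\ell>k/2$. The only auxiliary result is a classical form of Turán's theorem, whose short proof is included.

**Borrowed ideas.** Cyclic intervals were used in [11, 4, 13]. Looking for a set in more than $a$ out of $b$ links comes from [4]. So does stepping back to the last occupied part of the cycle, which also appears in [7, 13]. Extending an $\ell$-set inside one part only by vertices from distinct parts is a feature of the constructions in [8, 7]. Forbidding all small $k$-graphs that do not fit a given construction is standard; see for example [12].

## 2. The forbidden family

Since $\binom{q-\ell}{r}q^{-r}\to 1/r!$ as $q\to\infty$, we can fix an integer $q\ge k$ with
$$\binom{q-\ell}{r}q^{-r}>\frac{\alpha}{r!}.\tag{1}$$
Since $\alpha$ is rational, there are then integers $0\le a<b$ with
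$$\frac ab\binom qr q^{-r}=\frac{\alpha}{r!}.\tag{2}$$
For $c\in\mathbb Z_b$ let $I_c=\{c+1,\dots,c+a\}\subseteq\mathbb Z_b$. Each element of $\mathbb Z_b$ lies in $I_c$ for exactly $a$ values of $c$.

Our *colours* are the $qb$ cells of the grid $\{1,\dots,q\}\times\mathbb Z_b$. A colouring thus gives each vertex a *row* in $\{1,\dots,q\}$ and a *column* in $\mathbb Z_b$. A set of vertices is *monochromatic* if it lies in one cell, and *spread* if its vertices lie in distinct rows. For a spread $r$-set $S$, let $y(S)$ be the column of the vertex of $S$ with the smallest row.

Call a $k$-set $K$ *allowed* if it satisfies the following condition.

> $(*)$ Whenever $T\subseteq K$ is a monochromatic $\ell$-set, say in column $c$, the set $K\setminus T$ is spread and $y(K\setminus T)\in I_c$.

A colouring of a $k$-graph is *proper* if every edge is allowed. A proper colouring restricts to a proper colouring of every subgraph.

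**Let $\mathcal F$ consist of the $k$-graphs on at most $m$ vertices that have no proper colouring.** Here $m$ is the constant defined by
$$N=\ell qb,\qquad w=r\binom{q+1}{2},\qquad m_0=\ell,\qquad m_{j+1}=m_j+w\,m_j^{\ell b},\qquad m=m_N.$$
Up to isomorphism $\mathcal F$ is finite, and each of its members has an edge.

## 3. The lower bound

Distribute $n$ vertices among the $qb$ cells as evenly as possible, and let $G$ be the $k$-graph of all allowed $k$-sets. Then $G$ is properly coloured, so it is $\mathcal F$-free. We count the edges containing a given $\ell$-set $T$.

*Suppose that $T$ is not monochromatic.* Let $S$ be a spread $r$-set avoiding the rows that meet $T$. Each vertex of $S$ is the only vertex of $T\cup S$ in its row. As $\ell\ge2$, the set $T\cup S$ contains no monochromatic $\ell$-set, so it is allowed. The number of such $S$ is at least
$$\binom{q-\ell}{r}\Big(\frac nq\Big)^r-O(n^{r-1}).$$

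*Suppose that $T$ is monochromatic, in column $c$.* Let $S$ be a spread $r$-set disjoint from $T$ with $y(S)\in I_c$. As $\ell\ge2$ and $S$ is spread, every monochromatic $\ell$-set $T'\subseteq T\cup S$ meets $T$, and so has the colour of $T$. Hence $(T\cup S)\setminus T'$ has the same multiset of colours as $S$, and $T\cup S$ is allowed. To count such $S$, choose $r$ rows and one vertex in each, with the vertex in the smallest row restricted to $a$ of the $b$ columns. Their number is
$$\frac ab\binom qr\Big(\frac nq\Big)^r+O(n^{r-1}).$$

By (1) and (2),
$$\mathrm{ex}_\ell(n,\mathcal F)\ge\delta_\ell(G)\ge\alpha\frac{n^r}{r!}-O(n^{r-1}).$$

## 4. The upper bound

The first lemma is a form of Zykov's extension of Turán's theorem [15]; see also [10]. The proof is the usual weight-shifting argument [9, 3].

**Lemma 1.** *Let $L$ be a family of more than $\binom qr(n/q)^r$ subsets of size $r$ of an $n$-element vertex set. Then there are $q+1$ vertices, every two of which lie in a common member of $L$.*

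*Proof.* Maximize $p(x)=\sum_{S\in L}\prod_{v\in S}x_v$ over nonnegative vertex weights with sum $1$, and choose a maximizer $x$ whose support $Z$ is smallest. Every two vertices of $Z$ lie in a common member of $L$. Otherwise $p$ would be affine as weight moves between them, and we could make one of the two weights zero without decreasing $p$.

Comparison with uniform weights gives $p(x)\ge|L|n^{-r}>\binom qr q^{-r}$. By Maclaurin's inequality, the $r$th elementary symmetric polynomial of $q$ nonnegative numbers with sum $1$ is at most $\binom qr q^{-r}$. Hence $|Z|>q$. ∎

Now let $H$ be a $k$-graph on $n\ge k$ vertices with
$$\delta_\ell(H)>\alpha\frac{n^r}{r!}+mn^{r-1}.\tag{3}$$
We must find a member of $\mathcal F$ in $H$.

**Lemma 2.** *Let $U\subseteq V(H)$ with $\ell\le|U|\le m$. There is a set $W\subseteq V(H)\setminus U$ with $|W|\le w|U|^{\ell b}$ such that, in every proper colouring of $H[U\cup W]$, some colour used on $W$ is used fewer than $\ell$ times on $U$.*

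*Proof.* We first define $W$, without reference to any colouring. Consider any sequence $(T_i)_{i\in\mathbb Z_b}$ of $\ell$-subsets of $U$, with repetitions permitted. Let $L_i$ be the family of $r$-sets $S\subseteq V(H)\setminus U$ for which $T_i\cup S$ is an edge. At most $mn^{r-1}$ sets of size $r$ meet $U$, so (3) and (2) give
$$\sum_{i\in\mathbb Z_b}|L_i|>b\,\alpha\frac{n^r}{r!}=a\binom qr\Big(\frac nq\Big)^r.$$
Hence at least one of the following holds.

- **(A)** Some $r$-set lies in $L_i$ for more than $a$ indices $i$.
- **(B)** There are $q+1$ vertices, every two of which lie in a common member of $\bigcup_iL_i$.

Indeed, if (A) fails then $|\bigcup_iL_i|>\binom qr(n/q)^r$, and Lemma 1 gives (B).

As *witnesses* for the sequence, choose either one $r$-set as in (A), or at most $\binom{q+1}2$ members of $\bigcup_i L_i$ covering the pairs in (B). Let $W$ be the union of the witnesses of all sequences. There are at most $|U|^{\ell b}$ sequences, so $1\le|W|\le w|U|^{\ell b}$.

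Suppose that $H[U\cup W]$ has a proper colouring in which every colour used on $W$ is used at least $\ell$ times on $U$. Let $X\subseteq\mathbb Z_b$ be the nonempty set of columns that meet $W$. For $i\in\mathbb Z_b$, let $c_i$ be the first element of $X$ in the list $i,\,i-1,\,i-2,\dots$. Then
$$X\cap I_{c_i}\subseteq I_i.\tag{4}$$
To see this, write $c_i=i-t$ with $t\ge0$ minimal. If $c_i+s\in X$ with $1\le s\le a$, then $s>t$ by the choice of $c_i$, so $c_i+s=i+(s-t)\in I_i$.

By our supposition, for each $i$ there is a monochromatic $\ell$-set $T_i\subseteq U$ in column $c_i$. Consider the witnesses of this sequence $(T_i)$. If a witness $S$ lies in $L_i$, then $T_i\cup S$ is an edge of $H[U\cup W]$. Since $S\subseteq W$, conditions $(*)$ and (4) show that
$$S\text{ is spread}\qquad\text{and}\qquad y(S)\in X\cap I_{c_i}\subseteq I_i.$$
In case (A), it follows that $y(S)$ lies in $I_i$ for more than $a$ indices $i$. In case (B), it follows that $q+1$ vertices lie in distinct rows. Both are impossible. ∎

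*Proof of the Theorem.* Let $U_0$ be any $\ell$-set in $H$. For $j=0,\dots,N-1$, obtain $U_{j+1}$ from $U_j$ by adding the set $W$ given by Lemma 2. Inductively $|U_j|\le m_j\le m$, so the lemma applies at each step.

Suppose that $H[U_N]$ has a proper colouring, with colour classes $C_1,\dots,C_{qb}$. Put
$$\phi_j=\sum_{h=1}^{qb}\min\{\ell,\ |U_j\cap C_h|\}.$$
By Lemma 2,
$$0<\phi_0<\phi_1<\dots<\phi_N\le\ell qb=N,$$
which is impossible for $N+1$ integers. Hence $H[U_N]\in\mathcal F$.

Thus $\mathrm{ex}_\ell(n,\mathcal F)\le\alpha n^r/r!+mn^{r-1}$. In particular $\mathcal F$ is nonempty, since $\alpha<1$. Together with Section 3, this proves the Theorem. ∎

**Remark.** The hypothesis $\ell\ge2$ is used only in Section 3, and it cannot be dropped. For $\ell=1$ the parameter is the ordinary Turán density, which never lies in $(0,k!/k^k)$ by a theorem of Erdős [2]; see also [1, Section 1].
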